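\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\ddc}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}

\title{Sharp geometric H\"older estimates on singular K\"ahler spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

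\begin{abstract}
On a compact irreducible K\"ahler space with arbitrary singularities, a metric with $C^\al$ potential has a $C^{\al/2}$ distance function. This is the optimal exponent. It replaces the exponent $\al/(2D_0)$ of Guo, Song and Sturm, in which $D_0$ is the degree of a local projection. On a projective variety of degree $D$ the H\"older constant is at most $C(n,\al)D^{1-\al/2}$, and this is also optimal. For every modulus of continuity of the potential, we determine the largest possible distance between two given points, up to a factor depending only on the background space.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Ko\l odziej \cite{Ko}, the solution of
$$
(\theta+\ddc\ph)^n=f\theta^n,\qquad f\in L^p,\quad p>1,
$$
on a compact K\"ahler manifold is of class $C^\al$ for some $\al>0$. Y.~Li \cite[Theorem 4.1]{Li} turned this into a metric statement: a $C^\al$ bound for $\ph$ gives a $C^{\al/2}$ bound for the distance of $\theta+\ddc\ph$. We ask how much of Li's estimate survives when the space is singular.

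Throughout, $X$ is a compact, reduced and irreducible complex space of dimension $n\ge1$. It need not be normal. We fix a smooth K\"ahler metric $\theta$, that is, one induced by K\"ahler metrics in local embeddings. Let $Y\subset X$ be the complement of a proper analytic subset containing $X^{\rm sing}$. We consider
\begin{equation}\label{eq:omega}
\ph\in C^\infty(Y),\qquad \om=\theta+\ddc\ph\ge0\quad\text{on }Y.
\end{equation}
The distances $d_\theta$ and $d_\om$ are infima of lengths of piecewise smooth curves in $Y$; the second may be degenerate. Continuity of $\ph$ will be measured with $d_\theta$. This asks less of $\ph$ than the same modulus in local embeddings.

Li's argument needs a scale-invariant Poincar\'e inequality, and a singular space may not have one. Guo, Song and Sturm \cite[Theorem 4 and Proposition 1]{GSS} used finite projections to a ball instead. For normal $X$ and ambient $C^\al$ potentials they obtained
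$$
d_\om\le C\,d_\theta^{\,\al/(2D_0)},
$$
where $D_0$ is the largest degree of the projections used. To our knowledge this is the best estimate available on general singular spaces. Our first result is that the singularities cost nothing in the exponent.

\begin{theorem}\label{thm:holder}
Let $0<\al\le1$ and $K\ge1$. Suppose that $\ph$ satisfies \eqref{eq:omega} and
\begin{equation}\label{eq:holder}
|\ph(x)-\ph(y)|\le K\,d_\theta(x,y)^\al,\qquad x,y\in Y.
\end{equation}
Then, with $C=C(X,\theta,\al)$,
$$
d_\om(x,y)\le C\sqrt K\,d_\theta(x,y)^{\al/2},\qquad x,y\in Y.
$$
The same estimate holds for $1<\al\le2$ if, in a fixed finite system of local embeddings covering $X$, the function $\ph$ has extensions of $C^{1,\al-1}$ norm at most $K$.
\end{theorem}

The degree does affect the constant. For projective varieties we find exactly how.

\begin{theorem}\label{thm:degree}
Let $0<\al\le1$.
\begin{enumerate}
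\item Let $X\subset\PP^N$ have degree $D$, and let $\theta=\om_{\FS}|_X$. If $\ph$ satisfies \eqref{eq:omega} and \eqref{eq:holder} with $K\ge1$, then
$$
d_\om(x,y)\le C(n,\al)\sqrt K\,D^{1-\al/2}\,d_\theta(x,y)^{\al/2},\qquad x,y\in Y.
$$
\item For all integers $n,D\ge1$ and all $0<t\le1/6$ there are a smooth projective $n$-fold $X$ of degree $nD$, a smooth K\"ahler metric $\om=\theta+\ddc\ph$ satisfying \eqref{eq:holder} with $K=1$, and points $x,y\in X$ such that $d_\theta(x,y)$ is comparable to $Dt$, with absolute constants, and
$$
d_\om(x,y)\ge c(\al)\,D^{1-\al/2}\,d_\theta(x,y)^{\al/2}.
$$
\end{enumerate}
\end{theorem}

The constant in (1) involves neither $N$ nor the singularities, so the estimate is uniform in any degenerating projective family.

Next we allow any modulus of continuity. By a \emph{modulus} we mean a continuous, concave, nondecreasing function $m$ on $[0,\infty)$ with $m(0)=0$ and $m(1)=1$. Call a nonnegative sequence $(a_k)_{k\ge1}$ \emph{admissible} if
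\begin{equation}\label{eq:adm}
\sum_{k>j}(k-j)\,a_k\le m(e^{-j})\qquad\text{for all integers }j\ge0,
\end{equation}
and put
$$
\Psi_m(r)=\sup\Big\{\sum_{e^{-k}\le r}\sqrt{a_k}\ :\ (a_k)\text{ admissible}\Big\}\in(0,\infty].
$$
This quantity does not involve $X$. It records the radial lengths produced by smoothings of the potentials $\sum a_k\log^+(e^k|z|)$. These potentials turn out to be extremal on every space and for every pair of points.

\begin{theorem}\label{thm:modulus}
There is $C=C(X,\theta)$ such that, for every modulus $m$ and all $x\ne y$ in $Y$,
$$
C^{-1}\Psi_m\big(d_\theta(x,y)\big)\le\sup_\ph\,d_\om(x,y)\le C\,\Psi_m\big(d_\theta(x,y)\big).
$$
The supremum is over all $\ph$ satisfying \eqref{eq:omega} and $|\ph(p)-\ph(q)|\le m(d_\theta(p,q))$ for $p,q\in Y$. The lower bound remains true if $\ph$ is required to be smooth on $X$ with $\om\ge\theta/2$.
\end{theorem}

For $m(t)=t^\al$, the function $\Psi_m(r)$ is comparable to $r^{\al/2}$ on $(0,1]$. Hence for $\al\le1$ Theorem~\ref{thm:holder} cannot be improved at any pair of points. At the other end of the scale we get an exact criterion for compactness.

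\begin{corollary}\label{cor:compact}
The metrics $\om$ in Theorem~\ref{thm:modulus} have uniformly bounded diameter if and only if
\begin{equation}\label{eq:integral}
\int_0^{1/10}\frac{\sqrt{m(t)}}{t\,\log(1/t)\,\sqrt{\log\log(1/t)}}\,dt<\infty.
\end{equation}
In that case the completion of each $(Y,d_\om)$ is compact. If moreover $X$ is normal, $Y=X^{\rm reg}$ and $\om\ge c\theta$ with $c>0$, the identity of $Y$ extends to a homeomorphism from $X$ onto the completion.
\end{corollary}

On manifolds, Guo, Phong, Tong and Wang \cite{GPTW} extended Li's argument to moduli for which $\sqrt m$ is Dini. Guedj, Guenancia and Zeriahi \cite{GGZ} and Vu \cite{Vu} treated $m\sim(\log\log(1/t))^{-p}$ with $p>1$. They bounded the distance by $C(\log\log(1/d_\theta))^{-\gamma}$ for every $\gamma<(p-1)/2$. The paper \cite{GGZ} also proves finiteness of the diameter for singular K\"ahler--Einstein metrics with H\"older potentials. Theorem~\ref{thm:modulus} gives the optimal value $\gamma=(p-1)/2$ on every $X$; see \eqref{eq:tails}.

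The proofs use neither projections nor a Poincar\'e inequality. We show that the $\om$-ball of radius about $r^{\al/2}$ fills, in a weighted sense, a definite part of the concentric $\theta$-ball of radius $r$. A count of volumes then gives Theorem~\ref{thm:holder}. For Theorem~\ref{thm:degree} we prove a monotonicity formula whose center slides along a curve, its position being dictated by the function $d_\om(x,\cdot)$.

Several ingredients are borrowed. Bounding the gradient of $d_\om$ by the trace of $\om$ and integrating by parts is Li's idea. The monotonicity formula for intrinsic balls in minimal submanifolds goes back to Yau \cite[Section 7]{Yau}; see also \cite{FS}. The exponential weights follow Agmon \cite{Ag}. The pluricomplex Green function and radial examples were used for distance estimates in \cite{GGZ}.

Section 2 proves Theorem~\ref{thm:holder}. Section 3 contains the sliding monotonicity formula, and Section 4 deduces Theorem~\ref{thm:degree}. Section 5 proves Theorem~\ref{thm:modulus} and Corollary~\ref{cor:compact}. Section 6 applies the results to canonical metrics.

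\section{Proof of Theorem 1}

A form $\sqrt{-1}\,g_{i\bar j}\,dz^i\wedge d\bar z^j$ gives a vector $\xi$ the squared length $g_{i\bar j}\xi^i\bar\xi^j$. Thus $\beta=\ddc|z|^2$ is the Euclidean metric. We fix a smooth nonincreasing function $\zeta:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1/2]$ and has support in $[0,1)$.

\subsection{The local setting}\label{ss:local}

Let $V$ be an analytic subset of pure dimension $n$ of an open set $U\subset\CC^N$. In local statements, $Y\subset V$ is the complement of a nowhere dense analytic subset containing $V^{\rm sing}$, and $\om\ge0$ is a smooth $(1,1)$-form on $Y$. Each argument takes place in one connected component of $Y$. We write $d_0$, $B(p,t)$, $\nabla$, $\Delta$ and $\vol$ for the length distance, open balls, gradient, Laplacian and volume of $(Y,\beta)$. Integrals are taken with respect to $\vol$ unless another measure is shown.

Put $H=\operatorname{tr}_\beta\om$. If $\om=\ddc v$, and $\rho$ is $1$-Lipschitz for $d_\om$, then $\rho$ is locally Lipschitz and
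\begin{equation}\label{eq:H}
\Delta v=4H,\qquad |\nabla\rho|^2\le H\quad\text{a.e.}
\end{equation}
Given a positive function $m$, we say that $\om$ is \emph{$m$-controlled at $(p,r)$} if the closed Euclidean ball of radius $r$ about $p\in Y$ lies in $U$ and, for each $0<t\le r$, there is a smooth $v$ on $B(p,t)$ with
$$
\om=\ddc v,\qquad 0\le v\le m(t).
$$

The set $V\setminus Y$ produces no boundary terms. Indeed, for each compact $\Sigma\subset V$ there are locally Lipschitz $\eta_k:Y\to[0,1]$ such that $\Sigma\cap\operatorname{supp}\eta_k$ is compact in $Y$, $\eta_k\to1$ pointwise, and $\int_\Sigma|\nabla\eta_k|^2\to0$. To construct them, pass to a resolution of $V$ which is an isomorphism over $Y$. There the complement of $Y$ is a nowhere dense analytic set, so it has zero $W^{1,2}$-capacity, and the pullback of $\beta^{n-1}$ is smooth. Inserting $\eta_k$ and using Fatou's lemma and dominated convergence, we obtain
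\begin{equation}\label{eq:ibp}
\int\big(g\Delta w+\langle\nabla g,\nabla w\rangle\big)=0.
\end{equation}
Here $g$ is locally Lipschitz on $Y$ and vanishes outside a compact subset of $V$, $w$ is smooth near $\operatorname{supp}g$, $g|\nabla w|\in L^2$, and the negative part of the integrand is integrable.

The real coordinates $x_i$ of $\CC^N$ are harmonic on $Y$. So \eqref{eq:ibp} gives
\begin{equation}\label{eq:div}
\int\Div\Xi=0,\qquad \Div\Xi:=\sum_i\langle\nabla\Xi_i,\nabla x_i\rangle,
\end{equation}
for every bounded, locally Lipschitz $\Xi:Y\to\RR^{2N}$ that has integrable gradient and vanishes outside a compact subset of $V$. Note that $\Div z=2n$.

\begin{lemma}\label{lem:energy}
Let $B\subset Y$ be open and relatively compact in $V$. Suppose that $\om=\ddc v$ on $B$, with $0\le v\le m$ for a constant $m>0$. Then $w=(v+m)^2/(2m)$ satisfies
\begin{equation}\label{eq:w}
0\le w\le2m,\qquad \Delta w\ge4H+\frac{|\nabla w|^2}{4m}.
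\end{equation}
Let $f=e^{-\rho/R}$, where $\rho\ge0$ is $1$-Lipschitz for $d_\om$ and $R\ge2\sqrt m$. For every bounded $d_0$-Lipschitz function $\chi$ supported in $B$,
$$
\int\chi^2f\Big(H+\frac{|\nabla w|^2}{m}\Big)\le128\,m\int f|\nabla\chi|^2 .
$$
\end{lemma}

\begin{proof}
We have $\Delta w=m^{-1}\big((v+m)\Delta v+|\nabla v|^2\big)$ and $|\nabla w|\le2|\nabla v|$, which gives \eqref{eq:w}. By Fatou's lemma applied to $\chi\eta_k$, we may assume that $\chi$ has compact support in $B$. Multiply \eqref{eq:w} by $\psi^2$, where $\psi=\chi\sqrt f$, and integrate by parts:
$$
\int\psi^2\Big(4H+\frac{|\nabla w|^2}{4m}\Big)\le2\int|\psi||\nabla\psi||\nabla w|
\le\int\psi^2\frac{|\nabla w|^2}{8m}+8m\int|\nabla\psi|^2 .
$$
By \eqref{eq:H}, $8m|\nabla\psi|^2\le16mf|\nabla\chi|^2+4mR^{-2}\psi^2H$. The last term is at most $\psi^2H$ and is absorbed on the left.
\end{proof}

The constants in the next estimate do not depend on $V$.

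\begin{proposition}\label{prop:volume}
Let $m(t)=Kt^\al$ with $K>0$ and $0<\al\le2$, and let $\om$ be $m$-controlled at $(p,r)$. There are $A=A(n,\al)\ge4$ and $c_n>0$ such that
$$
\int_{B(p,r)}e^{-d_\om(p,\cdot)/R}\ge c_nr^{2n},\qquad R=A\sqrt{m(r)}.
$$
\end{proposition}

\begin{proof}
In this proof $C$ depends only on $n$. Take $p=0$, and write $\delta=d_0(0,\cdot)$, $B_s=B(0,s)$ and $f=e^{-d_\om(0,\cdot)/R}$. Put
$$
S=\sup_{0<s\le r}s^{-2n}\int_{B_s}f,\qquad Q(s)=s^{-2n}\int f\,\zeta(\delta/s).
$$
Since $0$ is a smooth point and $V$ has locally finite volume, $\pi^n/n!\le S<\infty$.

Let $s\le r/2$. Lemma~\ref{lem:energy} on $B_{2s}$, with $\chi=\zeta(\delta/2s)$, gives $\int_{B_s}fH\le Cm(s)s^{2n-2}S$. Apply \eqref{eq:div} to $\Xi=f\zeta(\delta/s)z$. Using $|z|\le\delta$, \eqref{eq:H} and the Cauchy--Schwarz inequality, we find
$$
s^{2n+1}Q'(s)=\int f\Big(\frac\delta s\,|\zeta'(\delta/s)|-2n\zeta(\delta/s)\Big)
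\ge-\frac sR\int_{B_s}f\sqrt H\ge-\frac{C\sqrt{m(s)}}{R}\,s^{2n}S .
$$
Hence $Q(s)\le Q(r/2)+CS/(\al A)$ for $s\le r/2$. For $s\le r/4$ we have $s^{-2n}\int_{B_s}f\le4^nQ(2s)$. The range $r/4\le s\le r$ is bounded directly, and we conclude that
$$
S\le Cr^{-2n}\int_{B_r}f+\frac{C}{\al A}\,S.
$$
Choose $A$ so that the last coefficient is at most $1/2$.
\end{proof}

The case $\om=0$ is the classical bound
\begin{equation}\label{eq:lower}
\vol B(p,r)\ge c_nr^{2n},
\end{equation}
valid whenever the closed Euclidean ball of radius $r$ about $p$ lies in $U$.

\begin{lemma}\label{lem:count}
Let $d$ be a continuous pseudodistance on a Riemannian manifold with balls $B(p,r)$. Let $\gamma$ be a curve from $x$ to $y$, and put $\cN=\bigcup_{p\in\gamma}B(p,r)$. If $\int_{B(p,r)}e^{-d(p,\cdot)/R}\ge\nu>0$ for all $p\in\gamma$, then
$$
d(x,y)\le2R\vol(\cN)/\nu.
$$
\end{lemma}

\begin{proof}
Let $\rho=d(x,\cdot)$. Each $\lambda\in[0,d(x,y)]$ equals $\rho(p)$ for some $p\in\gamma$, and then $|\rho-\lambda|\le d(p,\cdot)$. So $\int_\cN e^{-|\rho-\lambda|/R}\ge\nu$. Now integrate in $\lambda$.
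\end{proof}

\subsection{The global estimate}\label{ss:charts}

Cover $X$ by finitely many compact sets $\Sigma_i$, each lying in an open set embedded as $V_i\subset U_i\subset\CC^{N_i}$. After shrinking and dilating, we may assume that $\dist(\Sigma_i,\partial U_i)>10$, that $V_i$ has finite volume, and that $\theta=\ddc h_i$ is uniformly equivalent to $\beta$, with $h_i$ bounded in $C^2(U_i)$. By Lelong's theorem \cite[Chapter III]{De}, the volume ratio $s^{-2n}\vol(V_i\cap\{|z-p|<s\})$ is nondecreasing in $s$. Therefore
\begin{equation}\label{eq:upper}
\vol\big(V_i\cap\{|z-p|<s\}\big)\le Cs^{2n}\qquad\text{if }\dist(p,\Sigma_i)\le1,\ s\le9.
\end{equation}

We record three facts. Their constants depend only on $(X,\theta)$.
\begin{enumerate}
\item[(a)] The space $(Y,d_\theta)$ is totally bounded, with diameter at most $C$. This follows from \eqref{eq:lower}, finiteness of the total volume, and Lemma~\ref{lem:count}.
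\item[(b)] There is $s_0>0$ such that, if $x\in\Sigma_i\cap Y$ and $0<d_\theta(x,y)\le s_0$, then $x$ and $y$ are joined in $V_i\cap Y$ by a curve of Euclidean length $\ell\le Cd_\theta(x,y)\le1/e$. Indeed, a curve from $x$ needs a definite $\theta$-length to leave the chart.
\item[(c)] If $x\in\Sigma_i\cap Y$ is joined to $y$ by a curve in $V_i\cap Y\cap\{|z-x|<r\}$, where $r\le1$, then $d_\theta(x,y)\le Cr$. For this, use Lemma~\ref{lem:count} with $d=d_0$ and $R=r$, together with \eqref{eq:lower} and \eqref{eq:upper}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
Suppose first that $0<d_\theta(x,y)\le s_0$, and let $\gamma$ be the curve in (b). For $p\in\gamma$ and $t\le\ell$, the potential $h_i+\ph$ oscillates by at most $CKt^\al$ on $B(p,t)$. When $\al>1$ this holds after subtracting the first order Taylor polynomial at $p$, which is pluriharmonic. Thus $\om$ is $CKt^\al$-controlled at $(p,\ell)$.

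By \eqref{eq:upper}, the union of the balls $B(p,\ell)$ has volume at most $C\ell^{2n}$. Proposition~\ref{prop:volume} and Lemma~\ref{lem:count} give $d_\om(x,y)\le C\sqrt K\ell^{\al/2}$, as required.

By (a), any two points are joined by a bounded number of steps of size at most $s_0$. So $d_\om\le C\sqrt K$, which settles the case $d_\theta(x,y)>s_0$.
\end{proof}

\section{Growth of tubes around a curve}

If the volume ratio is bounded by $D$, the argument above gives a constant linear in $D$. To improve on this we must use Proposition~\ref{prop:volume} at the smaller scale $\ell/D$ without counting the same sheet of $V$ many times. We work in the setting of Subsection~\ref{ss:local}.

\begin{proposition}\label{prop:tube}
Let $m(t)=Kt^\al$ with $K>0$ and $0<\al\le1$. Let $\gamma$ be a curve in $Y$ from $x$ to $y$ of Euclidean length $\ell$, and suppose that $\om$ is $m$-controlled at $(p,r)$ for all $p\in\gamma$. Put $\cN=\bigcup_{p\in\gamma}B(p,r)$. If $\vol(\cN)\le Dr^{2n}$ and $\ell\le Dr$, then
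$$
d_\om(x,y)\le C(n,\al)\,D\sqrt{m(\ell/D)}.
$$
\end{proposition}

Put $\rho=d_\om(x,\cdot)$ and $M=\rho(y)$. We may assume $M>0$, and we set $\kappa=2\ell/M$. The following form of the rising sun lemma lets us use the values of $\rho$ as a parameter on $\gamma$.

\begin{lemma}\label{lem:sun}
There are a map $P:\RR\to\gamma$, which is $\kappa$-Lipschitz for $d_0$, and a set $\Lambda\subset[0,M]$ of measure at least $M/2$, such that $\rho(P(\lambda))=\lambda$ for $\lambda\in\Lambda$.
\end{lemma}

\begin{proof}
Parametrize $\gamma$ by arclength. For $\lambda\in[0,M]$, let $a(\lambda)$ be the first time at which $\rho\circ\gamma=\lambda$. The function $a$ is nondecreasing and lower semicontinuous. Define
$$
\tau(\lambda)=\min_{0\le\lambda'\le\lambda}\big(a(\lambda')+\kappa(\lambda-\lambda')\big).
$$
Then $0\le\tau\le a\le\ell$, and $\tau$ is nondecreasing and $\kappa$-Lipschitz. If $\tau(\lambda)<a(\lambda)$, the minimum is attained at some $\lambda'<\lambda$, and $\tau$ has slope $\kappa$ on $[\lambda',\lambda]$. So $\tau'=\kappa$ almost everywhere on $\{\tau<a\}$, and this set has measure at most $\ell/\kappa=M/2$. Take $\Lambda=\{\tau=a\}$ and $P=\gamma\circ\tau$, extended by constants outside $[0,M]$.
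\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tube}]
In this proof $C$ depends only on $n$. Let $t=\ell/D\le r$ and $R_0=A\sqrt{m(t)}$, with $A$ from Proposition~\ref{prop:volume}. A constant $\eps=\eps(n)\in(0,1]$ will be chosen below. If $M\le2DR_0/\eps$ there is nothing to prove. Otherwise $\kappa R_0\le\eps t$. Since $A\ge4$ and $\al\le1$, this implies
\begin{equation}\label{eq:small}
\frac s\kappa\ge2\sqrt{m(4s)}\quad(s\ge t),\qquad \kappa\int_t^\infty\frac{\sqrt{m(s)}}{s^2}\,ds\le\eps.
\end{equation}
For $q\in Y$ define
$$
F(q)=q-P(\rho(q))\in\CC^N,\qquad b(q)=d_0\big(q,P(\rho(q))\big).
$$
Both are locally Lipschitz, and $\{b<r\}\subset\cN$. Almost everywhere, the differential of $P\circ\rho$ vanishes on $\ker d\rho$ and has norm at most $\kappa|\nabla\rho|$. Hence
\begin{equation}\label{eq:F}
|F|\le b,\qquad|\nabla b|\le1+\kappa\sqrt H,\qquad \Div F\ge2n-\kappa\sqrt H .
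\end{equation}
We shall estimate from both sides the finite quantity
$$
S=\sup_{s\ge t}s^{-2n}\vol\big(\cN\cap\{b<s\}\big).
$$

\smallskip\noindent\textit{Step 1: averaging over the centers.}
Let $s\ge t$, $0<R\le s/\kappa$ and $0<s'\le\min(4s,r)$. If $q\in B(P(\lambda),s')$, then $q\in\cN$ and $b(q)\le4s+\kappa|\rho(q)-\lambda|$. Thus $|\rho(q)-\lambda|/R\ge b(q)/s-4$. By Fubini's theorem,
\begin{equation}\label{eq:average}
\frac1R\int_\RR\Big(\int_{B(P(\lambda),s')}e^{-|\rho-\lambda|/R}\Big)d\lambda
\le2\int_\cN e^{4-b/s}\le CSs^{2n}.
\end{equation}
The last inequality follows by summing over the sets $\{ks\le b<(k+1)s\}$.

\smallskip\noindent\textit{Step 2: the mass of $\om$ in a tube.}
Let $t\le s\le r/4$ and $R=s/\kappa$. By \eqref{eq:small}, Lemma~\ref{lem:energy} applies on $B(P(\lambda),4s)$ with the weight $e^{-|\rho-\lambda|/R}$. It gives
$$
\int_{B(P(\lambda),2s)}He^{-|\rho-\lambda|/R}\le\frac{Cm(s)}{s^2}\int_{B(P(\lambda),4s)}e^{-|\rho-\lambda|/R}.
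$$
If $b(q)<s$ and $|\lambda-\rho(q)|\le R$, then $q\in B(P(\lambda),2s)$. Integrating against $d\lambda/R$ and using \eqref{eq:average}, we get $\int_{\{b<s\}}H\le Cm(s)s^{2n-2}S$. Therefore
\begin{equation}\label{eq:mass}
\int_{\{b<s\}}\sqrt H\le C\sqrt{m(s)}\,s^{2n-1}S .
\end{equation}

\smallskip\noindent\textit{Step 3: the upper bound for $S$.}
Put $Q(s)=s^{-2n}\int\zeta(b/s)$ for $t\le s\le r/4$. By \eqref{eq:mass}, the field $\Xi=\zeta(b/s)F$ has integrable gradient. From \eqref{eq:div} and \eqref{eq:F},
$$
\int\zeta(b/s)\big(2n-\kappa\sqrt H\big)\le\int\frac bs\,|\zeta'(b/s)|\big(1+\kappa\sqrt H\big).
$$
It follows that
$$
Q'(s)\ge-C\kappa\,s^{-2n-1}\int_{\{b<s\}}\sqrt H\ge-C\kappa S\,\frac{\sqrt{m(s)}}{s^2}.
$$
By \eqref{eq:small}, $Q(s)\le Q(r/4)+C\eps S\le CD+C\eps S$. The ratio in the definition of $S$ is at most $4^nQ(2s)$ if $t\le s\le r/8$, and at most $8^{2n}D$ if $s\ge r/8$. Hence $S\le CD+C\eps S$. We fix $\eps$ with $C\eps\le1/2$ and obtain $S\le CD$.

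\smallskip\noindent\textit{Step 4: the lower bound for $S$.}
For $\lambda\in\Lambda$ we have $|\rho-\lambda|\le d_\om(P(\lambda),\cdot)$. So Proposition~\ref{prop:volume} gives
$$
\int_{B(P(\lambda),t)}e^{-|\rho-\lambda|/R_0}\ge c_nt^{2n}.
$$
Now \eqref{eq:average} with $s=s'=t$ and $R=R_0$ yields $c_nM/(2R_0)\le CS$. With Step 3, $M\le CDR_0$.
\end{proof}

\section{Dependence on the degree}

\subsection{Proof of Theorem 2(1)}

Let $\pi:\CC^{N+1}\setminus\{0\}\to\PP^N$ be the projection, with $\pi^*\om_{\FS}=\ddc\log|z|^2$. We apply the local results in dimension $n+1$ to the cone $\pi^{-1}(X)$, its open subset $\pi^{-1}(Y)$, and the form
$$
\pi^*\om=\ddc\big(\log|z|^2+\ph\circ\pi\big).
$$
Join $x\ne y$ by a curve in $Y$ of length $\ell\le2d_\theta(x,y)$. Its horizontal lift $\gamma$ to the unit sphere also has length $\ell$. Take $r=1/2$. The tube $\cN$ lies in $\{1/2<|z|<3/2\}$, where $\pi$ increases lengths by a factor at most $2$. In a ball centered at the origin, the cone has $D$ times the volume of a linear subspace of the same dimension. Hence $\vol(\cN)\le C(n)D$.

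Lemma~\ref{lem:count}, applied to the pullback of $d_\theta$ with $R=1$, together with \eqref{eq:lower}, gives $d_\theta(x,y)\le C(n)D$. So there is $D'=C'(n)D$ with
$$
\vol(\cN)\le D'r^{2n+2},\qquad \ell\le D'r .
$$
For $p\in\gamma$ and $t\le1/2$, the potential above oscillates on $B(p,t)$ by at most $2\big(4t+K(2t)^\al\big)\le12Kt^\al$. Proposition~\ref{prop:tube} bounds the $\pi^*\om$-distance between the ends of $\gamma$ by $C\sqrt K\,D'(\ell/D')^{\al/2}$. Projecting curves to $Y$ gives the assertion.\qed

\subsection{Proof of Theorem 2(2)}

Suppose first that $n=1$. We use Zolotarev's rational functions, whose $D$ sheets are attached to one another in a chain. Let $\Gamma_D\simeq\PP^1$ be the quotient of $\CC/(2D\ZZ+2\sqrt{-1}\,\ZZ)$ by $w\mapsto-w$. The identity of $\CC$ induces a holomorphic map $g:\Gamma_D\to\Gamma_1$ of degree $D$.

The lines $\operatorname{Re}w=0$ and $\operatorname{Re}w=1$ have disjoint compact images $J_0$ and $J_1$ in $\Gamma_1$. Fix, independently of $D$, a coordinate $\Gamma_1\simeq\CC\cup\{\infty\}$ in which $J_0$, $J_1$ and the image of $[0,1]$ lie in the unit disc. The function $\dist(\operatorname{Re}w,2D\ZZ)$ descends to a continuous function $\Gamma_D\to[0,D]$. Its level set at an integer $k$ is mapped by $g$ into $J_0$ if $k$ is even, and into $J_1$ if $k$ is odd.

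Let $x,y\in\Gamma_D$ be the images of $0$ and $D$. A curve from $x$ to $y$ meets all these level sets in turn. It therefore contains $D$ nonoverlapping arcs on each of which $|g|\le2$ and $g$ travels a Euclidean length at least $c_0=\min(1,\dist(J_0,J_1))$.

Write $g=g_1/g_0$ with coprime binary forms of degree $D$, and let $s_0,\dots,s_D$ be a basis of the forms of that degree. For $\eta>0$, the map
$$
[\,g_0:tg_1:\eta s_0:\dots:\eta s_D\,]
$$
embeds $\Gamma_D$ as a smooth curve $X$ of degree $D$. In the first affine chart it reads $z=(tg,z')$. As $\eta\to0$, the component $z'$ tends to zero in $C^1$ on $\{|g|\le2\}$. Choose $\eta$ so small that $|z|\le3t$ on this set and the image of $[0,D]$ has length at most $CDt$. Together with the $D$ arcs above, this gives $cDt\le d_\theta(x,y)\le CDt$.

Now put
$$
\ph=c_1\,\zeta(|z|)\,(t^2+|z|^2)^{\al/2},
$$
extended by zero. As a function of $|z|$, the product $\zeta(|z|)(t^2+|z|^2)^{\al/2}$ is bounded in $C^\al[0,1]$ and in $C^2[1/2,1]$, uniformly in $t$. Also
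$$
\ddc(t^2+|z|^2)^{\al/2}\ge\frac{\al^2}4(t^2+|z|^2)^{\al/2-1}\beta .
$$
Hence for small $c_1=c_1(\al)>0$, condition \eqref{eq:holder} holds with $K=1$, we have $\om\ge\theta/2$, and $\om\ge c\,t^{\al-2}\beta$ where $|z|\le3t\le1/2$. Each of the $D$ arcs then has $\om$-length at least $ct^{\al/2}$. Thus $d_\om(x,y)\ge cDt^{\al/2}$, as claimed.

For $n>1$, take the Segre image of $X\times\PP^{n-1}$. It has degree $nD$ and carries the product metric. Pull $\ph$ back from the first factor, and use the points $(x,o)$ and $(y,o)$ for any $o\in\PP^{n-1}$.\qed

\section{General moduli of continuity}

In this section, constants depend only on $(X,\theta)$ unless stated otherwise. Concavity gives $m(Lt)\le Lm(t)$ for $L\ge1$, and $m(t)\ge t$ for $t\le1$. If $(a_k)$ is admissible, so is the shifted sequence $(a_{k-1}/e)$, where $a_0=0$. Thus $\Psi_m$ is nondecreasing and
\begin{equation}\label{eq:doubling}
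\Psi_m(er)\le\sqrt e\,\Psi_m(r).
\end{equation}

\subsection{The upper bound in Theorem 3}

We may assume that $\Psi_m$ is finite. Work in a chart $V_i$ of Subsection~\ref{ss:charts}, with the origin at a point $p\in Y$ such that $\dist(p,\Sigma_i)\le1$. Then $\om$ is $Cm$-controlled at $(0,4)$. Write $\delta=d_0(0,\cdot)$ and $B_s=B(0,s)$. We claim that there is $A=A(X,\theta)$ such that
\begin{equation}\label{eq:claim}
\int_{B_r}e^{-d_\om(0,\cdot)/R}\,d\vol\ge cr^{2n}\qquad\text{for } r=e^{-l},\ l=1,2,\dots,\quad R=A\Psi_m(r).
\end{equation}

Granting this, let $d_\theta(x,y)\le s_0$. Take the curve in (b), and choose $r=e^{-l}$ with $\ell\le r\le e\ell$. Lemma~\ref{lem:count}, \eqref{eq:upper} and \eqref{eq:doubling} give $d_\om(x,y)\le C\Psi_m(d_\theta(x,y))$. By (a) and subdivision, $d_\om\le C\Psi_m(s_0)$, which covers the remaining pairs.

To prove \eqref{eq:claim} we replace $\beta^{n-1}$ by the closed positive form $T=(\ddc\log|z|^2)^{n-1}$ on $Y\setminus\{0\}$. The volume form $\mu=\beta\wedge T$ satisfies $0<\mu\le|z|^{2-2n}\beta^n$. So \eqref{eq:upper} gives
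\begin{equation}\label{eq:mu}
\mu(B_s)\le Cs^2,\qquad s\le4.
\end{equation}
Since $0$ is a smooth point, $\mu(B_s)/s^2$ tends to its value $(2\pi)^n$ on a linear space as $s\to0$. For the rest of this subsection we redefine $\langle\cdot,\cdot\rangle$, $\Delta$ and $H$ by
$$
\langle\nabla g,\nabla g'\rangle\,\mu=4\operatorname{Re}\big(\sqrt{-1}\,\partial g\wedge\bar\partial g'\big)\wedge T,\qquad
(\Delta g)\,\mu=4\ddc g\wedge T,\qquad H\mu=\om\wedge T.
$$
The pairing is symmetric and semidefinite. A function $\rho$ that is $1$-Lipschitz for $d_\om$ satisfies $4\sqrt{-1}\,\partial\rho\wedge\bar\partial\rho\le\om$, so \eqref{eq:H} still holds. Likewise $|\nabla g|$ is at most the local $d_0$-Lipschitz constant of $g$.

Cutoffs of small energy still exist. Near $V_i\setminus Y$ we have $T\le C_p\beta^{n-1}$, and at the origin a logarithmic cutoff works by \eqref{eq:mu}. Since $T$ is closed, \eqref{eq:ibp} and Lemma~\ref{lem:energy} hold for $\mu$, with the same proofs.

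\smallskip\noindent\textit{Step 1: a mean value identity.}
Let $h=|z|^2/2$. Then $\Delta h=2$, $|\nabla h|\le|z|\le\delta$ and $|\nabla\delta|\le1$. Hence
\begin{equation}\label{eq:J}
J:=\frac2{\delta^2}-\frac{2\langle\nabla h,\nabla\delta\rangle}{\delta^3}\ge\Big|\nabla\log\delta-\frac{\nabla h}{\delta^2}\Big|^2\ge0 .
\end{equation}
Let $g\ge0$ be bounded, locally Lipschitz on $Y$ and supported in $B_4$, with $|\nabla g|\in L^1(\mu)$. Applying \eqref{eq:ibp} to $g/\max(\delta,s)^2$ and $h$ gives
$$
\frac2{s^2}\int_{B_s}g\,d\mu+\int_{Y\setminus B_s}gJ\,d\mu=-\int\frac{\langle\nabla g,\nabla h\rangle}{\max(\delta,s)^2}\,d\mu .
$$
By \eqref{eq:mu}, $1/\delta$ is integrable near $0$. Letting $s\to0$, we obtain
\begin{equation}\label{eq:mean}
2(2\pi)^ng(0)+\int gJ\,d\mu=-\int\frac{\langle\nabla g,\nabla h\rangle}{\delta^2}\,d\mu .
\end{equation}
The choice $g=\zeta(\delta/4)$ shows that $\int_{B_2}J\,d\mu\le C$.

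\smallskip\noindent\textit{Step 2: a Jensen inequality on intrinsic balls.}
Let $0<t\le2$, and let $w$ be the function of Lemma~\ref{lem:energy} on $B_{2t}$. That lemma, with $f=1$, and \eqref{eq:mu} give
$$
0\le w\le Cm(t),\qquad\Delta w\ge4H,\qquad\int_{B_t}|\nabla w|^2\,d\mu\le Cm(t)^2.
$$
Put $\chi=\zeta(\delta/t)$ and $G=\int_\delta^\infty\zeta(s/t)\,ds/s$. Then $G\ge\log^+(t/2\delta)$ and $\nabla G=-\chi\nabla\log\delta$. Since $w$ is smooth at $0$, we may apply \eqref{eq:ibp} to $G$ and $w$. With \eqref{eq:J} this gives
\begin{align*}
4\int GH\,d\mu&\le\int\chi\langle\nabla\log\delta,\nabla w\rangle\,d\mu\\
&\le\Big(\int_{B_t}J\,d\mu\Big)^{1/2}\Big(\int_{B_t}|\nabla w|^2d\mu\Big)^{1/2}+\int\chi\frac{\langle\nabla w,\nabla h\rangle}{\delta^2}\,d\mu .
\end{align*}
The first term is at most $Cm(t)$. By \eqref{eq:mean} with $g=\chi w$, the second is at most $\int w|\nabla\chi|\delta^{-1}d\mu\le Cm(t)$. Taking $t=2e^{-j}$, we obtain
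$$
\int H\log^+(e^{-j}/\delta)\,d\mu\le Cm(e^{-j}),\qquad j\ge0 .
$$
Let $a_k$ be the integral of $H\,d\mu$ over $\{e^{-k-1}\le\delta<e^{-k}\}$. The last inequality shows that $(a_k/C)$ is admissible. By \eqref{eq:mu} and the Cauchy--Schwarz inequality on each shell,
\begin{equation}\label{eq:shells}
\int_{B_r}\frac{\sqrt H}\delta\,d\mu\le C\sum_{k\ge l}\sqrt{a_k}\le C\Psi_m(r),\qquad r=e^{-l}.
\end{equation}

\smallskip\noindent\textit{Step 3: proof of \eqref{eq:claim}.}
Let $f=e^{-d_\om(0,\cdot)/R}$, and take $g=f\zeta(\delta/r)$ in \eqref{eq:mean}. By \eqref{eq:shells} and $|\nabla h|\le|z|$,
$$
2(2\pi)^n\le\frac{C\Psi_m(r)}R+\frac C{r^3}\int_{B_r}f|z|\,d\mu .
$$
For $A$ large this gives $\int_{B_r}f|z|\,d\mu\ge cr^3$. By \eqref{eq:mu}, the region $|z|\le\eps r$ contributes at most $C\eps r^3$, which is less than half of this lower bound for a small fixed $\eps$. On the rest of $B_r$ we have $|z|\mu\le r(\eps r)^{2-2n}\beta^n$. This proves \eqref{eq:claim}.\qed

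\subsection{The lower bound in Theorem 3}

Choose $i$ with $x\in\Sigma_i$, and put the origin at $x$. Fix a smooth convex function $\sigma$ on $\RR$ with $\sigma=0$ on $(-\infty,0]$ and $\sigma'=1$ on $[1,\infty)$. For an admissible sequence with finitely many nonzero terms, define
$$
u(s)=\sum_ka_k\,\sigma(\log s+k),\qquad\ph=c_1\,\zeta(|z|)\,u(|z|),
$$
and extend $\ph$ by zero. It is smooth on $X$, and $u(|z|)$ is plurisubharmonic.

For $e^{-j-1}<s\le e^{-j}\le1$, condition \eqref{eq:adm} bounds both $u(s)$ and $su'(s)$ by $m(e^{-j})\le e\,m(s)$. So $\tilde u=\zeta u$ satisfies $0\le\tilde u(s)\le Cm(s)$ and $|\tilde u'(s)|\le Cm(s)/s$. It follows that $|\tilde u(s+s')-\tilde u(s)|\le Cm(s')$: use the first bound if $s\le s'$ and the second if $s>s'$. The function $\min(|z|,1)$, extended by $1$, is $C$-Lipschitz for $d_\theta$. Moreover $u$ is bounded in $C^2[1/2,1]$ by $C\sum ka_k\le C$.

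Consequently, for small $c_1=c_1(X,\theta)>0$, the function $\ph$ has modulus $m$ and $\om\ge\theta/2$. Where $|z|\le1/2$, every tangent vector $\xi$ satisfies
$$
|\xi|_\om^2\ge\frac{c_1}4\sum_ka_k\,\sigma''(\log|z|+k)\,\big(d\log|z|(\xi)\big)^2 .
$$
In this region, crossing the shell $e^{-k}<|z|<e^{1-k}$ therefore takes $\om$-length at least $c\sqrt{a_k}$.

By (a) and (c), there is $c_2>0$ such that $r=c_2d_\theta(x,y)\le1/2$ and every curve in $Y$ from $x$ to $y$ reaches $|z|=r$. Hence
$$
d_\om(x,y)\ge c\sum_{e^{1-k}\le r}\sqrt{a_k}.
$$
Truncations of admissible sequences are admissible, so the supremum of the right side is $c\Psi_m(r/e)$. By \eqref{eq:doubling}, this completes the proof of Theorem~\ref{thm:modulus}.\qed

\subsection{The size of \texorpdfstring{$\Psi_m$}{Psi} and the proof of Corollary 1.1}

Every admissible sequence satisfies $a_k\le m(e^{1-k})$. If $m(t)=t^\al$, a sequence whose only nonzero term is $a_k=\al e^{-\al k}$ is admissible. In this case $\Psi_m(r)$ is thus comparable to $r^{\al/2}$ on $(0,1]$, with constants depending on $\al$.

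For a general modulus, put $k_i=2^{2^i}$, $m_i=m(e^{-k_i})$ and $I_i=\ZZ\cap(k_i,k_{i+1}]$ for $i\ge0$. The sum of $1/k$ over $I_i$ is comparable to $2^i$. We claim that, for $l\ge1$ and with absolute constants,
\begin{equation}\label{eq:tails}
c\sum_{i\ge l}2^{i/2}\sqrt{m_{i+1}}\le\Psi_m(e^{-k_l-1})\le C\sum_{i\ge l}2^{i/2}\sqrt{m_{i-1}} .
\end{equation}
For $i\ge1$ we have $k-k_{i-1}\ge k/2$ on $I_i$, so \eqref{eq:adm} gives $\sum_{I_i}ka_k\le2m_{i-1}$. The Cauchy--Schwarz inequality on each $I_i$ yields the upper bound.

For the lower bound, set $a_1=a_2=0$ and $a_k=c\,2^{-i}(m_{i+1}-m_{i+2})k^{-2}$ for $k\in I_i$. Here $c$ is chosen so that $\sum_{I_i}ka_k\le m_{i+1}-m_{i+2}$. Given $j$, let $i$ be the least index with $k_{i+1}>j$. Then $\sum_{k>j}ka_k\le m_{i+1}\le m(e^{-j})$, so the sequence is admissible. It satisfies
$$
\sum_{k>k_l}\sqrt{a_k}\ge c\sum_{i\ge l}2^{i/2}\sqrt{m_{i+1}-m_{i+2}}.
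$$
Now use $\sqrt{m_{i+1}}\le\sum_{i'\ge i}\sqrt{m_{i'+1}-m_{i'+2}}$ and exchange the order of summation. This proves \eqref{eq:tails}.

If $m\sim(\log\log(1/t))^{-p}$, then $m_i$ is comparable to $2^{-ip}$. So $\Psi_m(r)$ is comparable to $(\log\log(1/r))^{(1-p)/2}$ for small $r$ if $p>1$, and is infinite if $p\le1$.

\begin{proof}[Proof of Corollary~\ref{cor:compact}]
The substitution $s=\log\log(1/t)$ shows that \eqref{eq:integral} is equivalent to $\sum2^{i/2}\sqrt{m_i}<\infty$. If the series diverges, then $\Psi_m\equiv\infty$ by \eqref{eq:tails}, and the diameters are unbounded by Theorem~\ref{thm:modulus}.

If it converges, then $\Psi_m$ is bounded and $\Psi_m(r)\to0$ as $r\to0$. So the diameters are bounded, and the identity $(Y,d_\theta)\to(Y,d_\om)$ is uniformly continuous. By (a), $(Y,d_\om)$ is totally bounded, and its completion is compact. If $\om\ge c\theta$, the inverse map is Lipschitz, and the two completions are homeomorphic. Finally, for normal $X$ the completion of $(X^{\rm reg},d_\theta)$ is $X$; see \cite[Theorem 5 and the paragraph after it]{GSS}.
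\end{proof}

\section{Applications}

Our theorems take the regularity of the potential as a hypothesis. We now combine them with the analytic estimates used in \cite{GSS}.

\subsection{K\"ahler--Einstein spaces and polarized families}

Let $(X,\om_{\rm KE})$ be a klt K\"ahler--Einstein variety that is smoothable in the sense of \cite{GKSS}. By \cite[Theorem 2]{GKSS}, its potential is of class $C^\al$ for some $\al\in(0,1]$. Also $\om_{\rm KE}\ge c\theta$, as recalled in \cite[Section 4.2]{GSS}. Theorem~\ref{thm:holder} gives, with the same $\al$,
$$
\sqrt c\,d_\theta\le d_{\rm KE}\le C\,d_\theta^{\,\al/2}.
$$

Next consider polarized K\"ahler $n$-folds $(X,\om,L)$ with $\operatorname{Ric}(\om)\ge-\om$ and a fixed diameter bound. By \cite[Theorem 1]{GKSS}, in the form given in \cite[Section 5.1]{GSS}, there are uniform constants $k,E,K,\al$ with the following property. An orthonormal basis of $H^0(X,L^k)$ embeds $X$ with degree at most $E$, and $\om=\theta+\ddc\ph$, where $\theta=k^{-1}\om_{\FS}|_X$ and \eqref{eq:holder} holds. Theorem~\ref{thm:degree}, applied to $k\om$, gives $d_\om\le Cd_\theta^{\,\al/2}$ with a uniform constant. The exponent obtained in \cite[Theorem 6]{GSS} is $\al/(2E)$.

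\subsection{K\"ahler--RCD spaces}

Theorem 7 of \cite{GSS} assumes an intrinsic estimate $|\ph(x)-\ph(y)|\le A\,d_\theta(x,y)^a$, with $0<a\le1$, for the potential of a K\"ahler--RCD space; see \cite{GSS2} for the theory of these spaces. It yields the distance exponent $ab/(2D_0)$, where $b\le1$ is a \L ojasiewicz exponent comparing intrinsic and ambient distances. The assumed estimate is exactly \eqref{eq:holder}. Under the same assumption, Theorem~\ref{thm:holder} removes both losses and gives
$$
d_\om(x,y)\le C(X,\theta,a)\sqrt{1+A}\;d_\theta(x,y)^{a/2},\qquad x,y\in X^{\rm reg}.
$$

\end{document}
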